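\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{introprop}{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}

\newcommand{\R}{\widehat R}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\title{Why are some complete intersections not complete intersections?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete intersection, completion, flatness}
\subjclass[2020]{13J10, 13C40, 14M10}

\begin{document}

\begin{abstract}
Heitmann and Jorgensen proved that a one dimensional local domain whose completion is a complete intersection is a quotient of a regular local ring, and that this can fail for a three dimensional unique factorization domain. We give short proofs of both results. The regular ring in the first is found as an intersection of two complete rings. The example in the second is obtained from a list of generators and a flatness check, with no transfinite recursion. The same construction gives a counterexample of dimension two, a case they left open.
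\end{abstract}

\maketitle

\section*{Introduction}

All rings in this paper are commutative. A ring with a unique maximal ideal is called quasi-local, and local if it is also Noetherian. A local ring $R$ is a complete intersection in the \emph{absolute} sense if it is a regular local ring modulo a regular sequence. It is one in the \emph{formal} sense, which is that of Grothendieck \cite[19.3.1]{ega}, if its completion $\R$ has such a presentation. For homomorphic images of regular local rings the two notions agree \cite[Theorem 21.2]{mat}. So the difference between them lies in whether $R$ is such an image at all.

Heitmann and Jorgensen \cite{HJ} showed that the notions agree for one dimensional domains and differ in general. Their counterexample is a local unique factorization domain with completion $\RR[[x,y,z,w]]/(x^2+y^2)$. They prove the positive result by lifting $R$ one infinitesimal step at a time, applying Zorn's Lemma at each step. They build the counterexample by a transfinite recursion, based on the methods of \cite{UFD} and supported by seventeen lemmas.

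We reprove both results without using any statement from \cite{HJ}. Section 1 treats one dimensional domains, of any codimension and characteristic, by making the lifting in a single step. In Section 2 we construct, for every nonzero form $f\in\QQ[X_1,\ldots,X_m]$ of degree at least two, a local domain $R$ with
\[
\R=\RR[[x_1,\ldots,x_m,z,w]]/(f(x_1,\ldots,x_m))
\]
which is not a homomorphic image of a regular local ring. It is a unique factorization domain when $f$ is irreducible over $\RR$. The choice $f=X_1^2+X_2^2$ gives the theorem of Heitmann and Jorgensen. The choice $m=1$, $f=X_1^2$ gives an example of dimension two; we know of no earlier one. We do not treat one dimensional rings that are not domains.

Several ideas come from earlier work. The obstruction in Section 2 is that of \cite{HJ}: one provides a singular prime for each unit of the power series ring, and uses it to rule that unit out. Translating variables by algebraically independent power series is a familiar way to produce bad completions; see Brodmann and Rotthaus \cite{BR}. Proving that an intersection is Noetherian by checking flatness after inverting one element is the method of Heinzer, Rotthaus and Wiegand \cite{HRW}. Giving each of infinitely many bad points its own variables recalls Hochster \cite{Ho}, and Section 1 is in the spirit of the formal gluing of Ferrand and Raynaud \cite{FR}. The contribution here is a choice of rings for which the verifications are short.

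Both sections use two standard facts. The first is that a field is formally smooth over its prime field \cite[Theorem 26.9]{mat}, which we apply in this form.
\begin{itemize}
\item[(L)] \emph{Let $K$ be a field, and let $W$ be an algebra over the prime field of $K$ which is $J$-adically complete and separated for an ideal $J$. Then every homomorphism $K\to W/J$ lifts to $W$.}
\end{itemize}
The second lets us recognize a completion.

\begin{introprop}
Let $(R,\n)$ be quasi-local, let $(T,\m)$ be complete local, and let $R\to T$ be a flat homomorphism with $\n T=\m$ and $R/\n=T/\m$. Then the map is injective, $R$ is Noetherian, and $\R=T$.
\end{introprop}

\begin{proof}
The map is faithfully flat, so it is injective and $\mathfrak aT\cap R=\mathfrak a$ for every ideal $\mathfrak a$ of $R$. Hence $R$ inherits the ascending chain condition. By flatness,
\[
\m^i/\m^{i+1}=(\n^i/\n^{i+1})\otimes_{R/\n}T/\m=\n^i/\n^{i+1}.
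\]
Thus $R/\n^i\to T/\m^i$ is bijective for every $i$.
\end{proof}

\section{One dimensional complete intersection domains come from regular local rings}

Given a presentation $\R=T/I$, we look for a subring of $T$ that presents $R$. The ring $R$ is the intersection of $\R$ with the quotient field of $R$. We lift that field by (L) and form the corresponding intersection upstairs.

\begin{thm}\label{lift}
Let $T$ be a complete local ring, let $I$ be the ideal generated by a regular sequence $f_1,\ldots,f_k$, and let $R$ be a one dimensional local domain with $\R=T/I$. If $R$ has characteristic $p>0$, assume that $pT=0$. Then $T$ has a local subring $S$ containing $f_1,\ldots,f_k$ such that $\widehat S=T$ and the projection $T\to\R$ induces an isomorphism $S/(f_1,\ldots,f_k)S\cong R$.
\end{thm}

\begin{proof}
Choose $t\in T$ mapping to a nonzero nonunit of $R$. Then $K=R[1/t]$ is the quotient field of $R$, and $t$ is regular on $\R$. Put $L=\R[1/t]$. Each ring $R/t^nR$ is Artinian, so it equals $\R/t^n\R$. Therefore
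\begin{equation}\label{glue}
\R+K=L\qquad\text{and}\qquad \R\cap K=R.
\end{equation}

Let $W$ be the $I$-adic completion of $T[1/t]$, so that $W/IW=L$. This ring is an algebra over the prime field of $K$. In characteristic $p$ that is our hypothesis, and in characteristic zero it holds because nonzero integers are units modulo $IW$. By (L), the inclusion $K\subseteq L$ lifts to $W$. Extend the lifting to a homomorphism
\[
C=K[[X_1,\ldots,X_k]]\longrightarrow W,\qquad X_i\longmapsto f_i.
\]
Filter $T$ and $W$ by the powers of $I$, and $C$ by the powers of $(X)=(X_1,\ldots,X_k)$. All three filtrations are complete and separated. Since $f_1,\ldots,f_k$ is a regular sequence, the associated graded rings are
\[
\gr T=\R[X],\qquad \gr W=L[X],\qquad \gr C=K[X],
\]
with $X_i$ the initial form of $f_i$ \cite[Theorem 16.2]{mat}. The maps from $T$ and $C$ to $W$ induce the evident inclusions of graded rings. So $T$ and $C$ are closed subrings of $W$, carrying the induced filtrations. Define
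\[
S=T\cap C,\qquad S_n=S\cap I^nW.
\]
Then $S$ is complete for this filtration and contains the $f_i$. By \eqref{glue}, $\gr S\subseteq R[X]$.

We claim that $\gr S=R[X]$. As the $X_i$ lie in $\gr S$, it is enough to show that $S$ maps onto $R$. By \eqref{glue}, $I^nW=I^n+(X)^nC+I^{n+1}W$ for all $n$. Iterating and summing the resulting series gives $IW=I+(X)C$. Now lift a given element of $R$ to $a\in T$ and to $b\in C$. Then $a-b\in IW$, so $a-b=a'-b'$ with $a'\in I$ and $b'\in(X)C$. The element $a-a'=b-b'$ is a lifting in $S$, which proves the claim.

Since $S$ is complete and separated, successive approximation shows that an ideal of $S$ is generated by any finite set of its elements whose initial forms generate its ideal of initial forms. Hence $S$ is Noetherian and $S_n=(f_1,\ldots,f_k)^nS$. Also $S/S_1=R$, and $S_1$ lies in the Jacobson radical, so $S$ is local. Its maximal ideal generates that of $T$, and the residue fields agree, because this is so for $R\subseteq\R$.

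Finally, $T/S_1T=\R$ is flat over $S/S_1=R$, and $\gr S\otimes_R\R=\gr T$. These are the conditions of the local criterion of flatness \cite[Theorem 22.3]{mat}, so $T$ is flat over $S$. The proposition in the introduction gives $\widehat S=T$.
\end{proof}

\begin{cor}
A one dimensional local domain is a complete intersection in the formal sense if and only if it is one in the absolute sense.
\end{cor}

\begin{proof}
An absolute presentation can be completed, which gives one direction. For the other, use Cohen's structure theorem to write $\R=T/I$ with $T$ complete and regular, and of characteristic $p$ if $R$ is. Then $I$ is generated by a regular sequence \cite[Theorem 21.2]{mat}. The ring $S$ of Theorem \ref{lift} is regular because $\widehat S=T$, and the sequence is regular on $S$ by faithful flatness.
\end{proof}

\begin{remark}
Theorem \ref{lift} is \cite[Theorem 1.5]{HJ}, except that no condition on the characteristic is stated there. The corollary is unaffected, but the theorem needs one. Let $f=y^2-x^3$ and $R=\mathbf F_p[x,y]_{(x,y)}/(f)$. As $R$ is countable, some $g\in\mathbf Z_p[[x,y]]$ has image in $\R$ lying outside $R$. The regular local ring $T=\mathbf Z_p[[x,y]]/(p-gf)$ satisfies $T/fT=\R$. If $S$ existed, then $gf=p\in fT\cap S=fS$ would give $g\in S$, and the image of $g$ would lie in $R$.
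\end{remark}

\section{A hypersurface that does not come from a regular local ring}

Fix a nonzero form $f\in\QQ[X_1,\ldots,X_m]$ of degree $d\geq2$. Write $x=(x_1,\ldots,x_m)$ and set
\[
Q=\RR[[x,z,w]],\qquad T=Q/(f(x)),\qquad t_\lambda=w-\lambda z\quad(\lambda\in\RR).
\]

Here is the idea. If a local ring $R$ with completion $T$ is a quotient of a regular local ring, then we can take that ring to be a subring $S$ of $Q$, with $R=S/gS$ and $f(x)=ug$ for some unit $u$ of $Q$. For each line $x=t_\lambda=0$ in the singular locus of $T$, we place in $R$ an equation whose left side, computed in $Q$, is $c_\lambda^df(x)$. The factor $c_\lambda$ is ours to choose. This equation forces the restriction of $c_\lambda^du$ to the line to be the restriction of an element of $R$. All such restrictions will lie in one field $F_0$, fixed before the $c_\lambda$ are chosen. There are as many lines as units, so we can defeat each $u$ on a line of its own.

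To see that our ring is Noetherian with completion $T$, we apply the following standard lemma twice.

\begin{lemma}\label{flat}
Let $A\subseteq B$ be rings, let $\Gamma\subseteq A$ be a set of nonzerodivisors on $B$, and let $U$ be the multiplicative set generated by $\Gamma$. Suppose that $U^{-1}B$ is flat over $U^{-1}A$ and that $B/tB$ is flat over $A/tA$ for each $t\in\Gamma$. Then $B$ is flat over $A$.
\end{lemma}

\begin{proof}
Let $N$ be an $A$-module killed by some $t\in\Gamma$. A free resolution of $B$ over $A$ reduces modulo $t$ to one of $B/tB$ over $A/tA$, so
\[
\Tor_i^A(N,B)=\Tor_i^{A/tA}(N,B/tB)=0\qquad(i>0).
\]
By taking extensions and directed unions, $\Tor^A_i(N,B)=0$ for $i>0$ whenever $U^{-1}N=0$. For any $A$-module $M$, this applies to the kernel and cokernel of $M\to U^{-1}M$. Hence $\Tor_1^A(M,B)$ embeds in $\Tor_1^A(U^{-1}M,B)$, which is zero.
\end{proof}

We now make the choices. Put
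\[
V=\RR[[z]],\qquad F=V[1/z],\qquad K=\RR(z).
\]
The series $z^je^{\xi z}$, for $j\geq0$ and $\xi\in\RR$, are linearly independent over $\RR$. So as $\xi$ runs through a $\QQ$-basis of $\RR$, the $e^{\xi z}$ form a family of $|\RR|$ units of $V$ that is algebraically independent over $K$. From this family take one element $c$, and vectors
\[
\alpha_{\lambda,n}\in V^m\qquad(\lambda\in\RR,\ n\geq1),
\]
using no member twice. Let $\alpha$ denote the family of all entries of these vectors, and set $F_0=K(\alpha)\subseteq F$. Then $c^d\notin F_0$.

Let $\eps_\lambda\colon Q\to V$ be the substitution $x\mapsto0$, $w\mapsto\lambda z$. It factors through $T$. Since $|Q|=|\RR|$, we may list the units of $Q$ as $u_\lambda$, $\lambda\in\RR$. The nonzero elements $\eps_\lambda(u_\lambda)$ and $c^d\eps_\lambda(u_\lambda)$ cannot both lie in $F_0$. So we can choose $c_\lambda\in\{1,c\}$ with
\begin{equation}\label{diag}
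c_\lambda^d\,\eps_\lambda(u_\lambda)\notin F_0.
\end{equation}

For $\lambda\in\RR$ and $n\geq1$, define two vectors and one scalar over $V[x,w]$ by
\begin{equation}\label{gens}
\begin{aligned}
r_{\lambda,n}&=c_\lambda x+t_\lambda^n\alpha_{\lambda,n},\\
a_{\lambda,n}&=\alpha_{\lambda,n}-t_\lambda\alpha_{\lambda,n+1},\\
h_{\lambda,n}&=t_\lambda^{-n}\bigl(f(r_{\lambda,n})-f(c_\lambda x)\bigr).
\end{aligned}
\end{equation}
The division is exact, and $h_{\lambda,n}$ is a polynomial over $\QQ$ in $t_\lambda$ and the entries of $c_\lambda x$ and $\alpha_{\lambda,n}$. Consider the rings
\[
G_0=V[x,w]/(f(x))\ \subseteq\ G=G_0[1/z]=F[x,w]/(f(x)).
\]
Let $D$ be the $K[w]$-subalgebra of $G$ generated by all the $h_{\lambda,n}$ and all entries of the $r_{\lambda,n}$ and $a_{\lambda,n}$. Since $f(c_\lambda x)=c_\lambda^df(x)$ vanishes in $G$, the generators satisfy
\begin{equation}\label{rels}
r_{\lambda,n}=r_{\lambda,n+1}+t_\lambda^na_{\lambda,n}
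\qquad\text{and}\qquad
f(r_{\lambda,n})=t_\lambda^nh_{\lambda,n}.
\end{equation}
Our example is
\[
R=A_{\mathfrak p},\qquad\text{where } A=D\cap G_0
\]
and $\mathfrak p$ is the preimage of the maximal ideal of $T$ under $A\subseteq G_0\to T$. Note that $A$ contains $\RR[z,w]$ and all the elements in \eqref{gens}. Let $U$ be the multiplicative set generated by the $t_\lambda$.

\begin{lemma}\label{D}
The ring $D$ is a domain, $U^{-1}D$ is a polynomial ring over $U^{-1}K[w]$, and $G$ is flat over $D$.
\end{lemma}

\begin{proof}
Put $H=K(c)[x]/(f(x))$, and let $B=H[w,\alpha]$ be the polynomial ring over $H$ in the variables $w$ and $\alpha$. The polynomial ring $K(c)[\alpha]$ is a subring of the field $F$, and $G=B\otimes_{K(c)[\alpha]}F$. So $B$ is a subring of $G$ over which $G$ is flat. It contains $D$, and each $t_\lambda$ is a nonzerodivisor on it. We show that $B$ is flat over $D$ by checking the hypotheses of Lemma \ref{flat} with $\Gamma=\{t_\lambda\}$.

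First invert $U$. Let $r$ be the family of all entries of the $r_{\lambda,n}$. By \eqref{rels}, $r$ generates $U^{-1}D$ over $U^{-1}K[w]$. By \eqref{gens}, the passage from $\alpha$ to $r$ is an invertible affine change of variables over $U^{-1}H[w]$. So $U^{-1}D\subseteq U^{-1}B$ is the inclusion of polynomial rings
\[
U^{-1}K[w][r]\subseteq U^{-1}H[w][r].
\]
This is a base change of $K\subseteq H$, so it is flat. We also obtain the description of $U^{-1}D$, and it follows that its subring $D$ is a domain.

Next fix $\lambda$ and reduce modulo $t=t_\lambda$. Let $Y$ be the family of all entries of
\[
a_{\lambda,n}\quad(n\geq1)\qquad\text{and}\qquad r_{\mu,n}\quad(\mu\neq\lambda,\ n\geq1).
\]
We claim that $Y$ and the entries of $r_{\lambda,1}$ generate $D/tD$ over $K$. Modulo $tD$ we have $w\equiv\lambda z\in K$. For $\mu\neq\lambda$, the element $t_\mu\equiv(\lambda-\mu)z$ is invertible in $K$, so \eqref{rels} expresses $a_{\mu,n}$ and $h_{\mu,n}$ in terms of $Y$. For the index $\lambda$, \eqref{rels} shows that $r_{\lambda,n}\equiv r_{\lambda,1}$ and that
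\[
h_{\lambda,n}-th_{\lambda,n+1}=t^{-n}\bigl(f(r_{\lambda,n+1}+t^na_{\lambda,n})-f(r_{\lambda,n+1})\bigr).
\]
The right side is a polynomial over $\QQ$ in $t$ and the entries of $r_{\lambda,n+1}$ and $a_{\lambda,n}$. This proves the claim.

As $f(r_{\lambda,1})\in tD$, sending $X=(X_1,\ldots,X_m)$ to $r_{\lambda,1}$ gives homomorphisms
\begin{equation}\label{fiber}
\bigl(K[X]/(f)\bigr)[Y]\longrightarrow D/tD\longrightarrow B/tB=H[\alpha],
\end{equation}
where on the left $Y$ is a family of indeterminates. The first map is onto by the claim. In $B/tB$ we have
\[
r_{\lambda,1}=c_\lambda x,\qquad a_{\lambda,n}=\alpha_{\lambda,n},\qquad r_{\mu,n}=c_\mu x+(\lambda-\mu)^nz^n\alpha_{\mu,n}.
\]
Thus $Y$ is a system of polynomial variables for $H[\alpha]$ over $H$. Since $f$ is homogeneous, $X\mapsto c_\lambda x$ identifies $(K[X]/(f))\otimes_KK(c)$ with $H$. So the composite in \eqref{fiber} is extension of scalars from $K$ to $K(c)$, which is injective and flat. Hence the first map is an isomorphism and the second is flat. Lemma \ref{flat} now applies.
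\end{proof}

\begin{thm}\label{exists}
The ring $R$ is a Noetherian local domain with completion $T$, and so has dimension $m+1$. If $f$ is irreducible over $\RR$, then $R$ is a unique factorization domain.
\end{thm}

\begin{proof}
By Lemma \ref{D}, $A$ and $R$ are domains. Since $1/z\in D$ and $G=G_0[1/z]$, we have $A[1/z]=D$ and $zG_0\cap A=zA$. Thus the map
\[
A/zA\longrightarrow G_0/zG_0=\RR[x,w]/(f(x))
\]
is injective. It is also onto. Indeed, $A$ contains $\RR[w]$ and the entries of $r_{0,1}=c_0x+w\alpha_{0,1}$, and modulo $z$ the unit $c_0$ becomes a nonzero real number while $\alpha_{0,1}$ becomes a real vector. After inverting $z$, the inclusion $A\subseteq G_0$ becomes the flat map $D\subseteq G$. By Lemma \ref{flat} with $\Gamma=\{z\}$, $G_0$ is flat over $A$.

The ring $T$ is the completion of the Noetherian ring $G_0$ at $(x,z,w)$, so it is flat over $G_0$, and hence over $R$. The elements $z$, $w$ and the entries of $r_{0,1}$ lie in $\mathfrak p$ and generate the maximal ideal of $T$. Both $R$ and $T$ have residue field $\RR$. By the proposition in the introduction, $R$ is Noetherian and $\R=T$.

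Now let $f$ be irreducible over $\RR$. The rings $T/zT$ and $T/t_\lambda T$ are isomorphic to $\RR[[x,w]]/(f(x))$, which is a domain because its associated graded ring $\RR[x,w]/(f(x))$ is. By faithful flatness, $z$ and the $t_\lambda$ are prime elements of $R$. Inverting them gives a localization of $U^{-1}D$, and this is a unique factorization domain by Lemma \ref{D}. Nagata's criterion \cite[Theorem 20.2]{mat} says that a Noetherian domain has unique factorization if it does after a set of prime elements is inverted. So $R$ has unique factorization.
\end{proof}

\begin{thm}\label{nolift}
No regular local ring maps onto $R$.
\end{thm}

\begin{proof}
We first observe that
\begin{equation}\label{small}
\eps_\lambda(R)\subseteq F_0\qquad\text{for every }\lambda.
\end{equation}
Indeed, on $G_0$ the map $\eps_\lambda$ is the restriction of the $F$-algebra map $G\to F$ with $x\mapsto0$ and $w\mapsto\lambda z$. Each generator of $D$ is a polynomial over $K[w]$ in $\alpha$ and the entries of some $c_\mu x$, so it is sent into $F_0$. Elements of $A\setminus\mathfrak p$ are sent to units of $V$, and \eqref{small} follows.

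Suppose that $R=S/J$ with $(S,\m_S)$ regular local. After factoring out part of a regular system of parameters, we may assume that $J\subseteq\m_S^2$. Then $\dim S=m+2$, the embedding dimension of $T$. The ring $\widehat S$ contains $\QQ$ and is $J$-adically complete, with $\widehat S/J\widehat S=T$. By (L), the map $\RR\to T$ lifts to $\widehat S$. Lifting $x$, $z$ and $w$ as well, we obtain a homomorphism $Q\to\widehat S$ compatible with the maps to $T$. It is onto, since the lifts generate the maximal ideal. It is then an isomorphism, since both rings are domains of dimension $m+2$.

We may therefore regard $S$ as a subring of $Q=\widehat S$ whose image in $T$ is $R$, with $JQ=f(x)Q$. As $Q$ is local, some $g\in J$ generates $JQ$, and then $J=gQ\cap S=gS$. We have $f(x)=ug$ for a unit $u$ of $Q$. Choose $\lambda$ with $u=u_\lambda$, and let $P=\Ker\eps_\lambda\subseteq Q$.

Put $\Phi(X,Z_1,Z_2)=f(X)-Z_1^2Z_2$, a polynomial over $\QQ$. By \eqref{gens}, in $Q$ we have
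\[
\Phi(r_{\lambda,2},t_\lambda,h_{\lambda,2})=c_\lambda^df(x).
\]
The images in $T$ of all the arguments lie in $R$. So there are $r'\in S^m$ and $t',h'\in S$ congruent to $r_{\lambda,2}$, $t_\lambda$, $h_{\lambda,2}$ modulo $f(x)$. The element $\Theta=\Phi(r',t',h')$ lies in $S\cap f(x)Q=gS$, say $\Theta=vg$ with $v\in S$.

Now $\Phi\in(X,Z_1)^2$, while $P$ contains $t_\lambda$ and the entries of $r_{\lambda,2}$. Hence every first partial derivative of $\Phi$ at $(r_{\lambda,2},t_\lambda,h_{\lambda,2})$ lies in $P$. Since also $f(x)\in P$, Taylor's formula gives
\[
\Theta=(c_\lambda^d+q)f(x)=(c_\lambda^d+q)u_\lambda g\qquad\text{for some }q\in P.
\]
Cancelling $g$, we get $v=(c_\lambda^d+q)u_\lambda$. Therefore, by \eqref{small},
\[
c_\lambda^d\,\eps_\lambda(u_\lambda)=\eps_\lambda(v)\in\eps_\lambda(R)\subseteq F_0,
\]
which contradicts \eqref{diag}.
\end{proof}

Taking $f=X_1^2+X_2^2$, and then $m=1$ and $f=X_1^2$, in Theorems \ref{exists} and \ref{nolift} gives the two examples promised in the introduction.

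\begin{cor}
There is a three dimensional local unique factorization domain with completion $\RR[[x,y,z,w]]/(x^2+y^2)$, and a two dimensional local domain with completion $\RR[[x,z,w]]/(x^2)$, neither of which is a homomorphic image of a regular local ring. Both are complete intersections in the formal sense but not in the absolute sense.
\end{cor}

\begin{thebibliography}{9}

\bibitem{BR}
M. Brodmann and C. Rotthaus, \emph{Local domains with bad sets of formal prime divisors}, J. Algebra \textbf{75} (1982), 386--394.

\bibitem{FR}
D. Ferrand and M. Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 295--311.

\bibitem{ega}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Quatri\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{32} (1967).

\bibitem{HRW}
W. Heinzer, C. Rotthaus and S. Wiegand, \emph{Integral domains inside Noetherian power series rings: constructions and examples}, Math. Surveys Monogr. \textbf{259}, Amer. Math. Soc., 2021.

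\bibitem{UFD}
R. C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

\bibitem{HJ}
R. C. Heitmann and D. A. Jorgensen, \emph{Are complete intersections complete intersections?}, J. Algebra \textbf{371} (2012), 276--299. Statements are cited from arXiv:1109.4921.

\bibitem{Ho}
M. Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem{mat}
H. Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. \textbf{8}, Cambridge Univ. Press, 1986.

\end{thebibliography}

\end{document}
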